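\documentclass{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\inp}[2]{\langle #1, #2\rangle}
\newcommand{\ppq}{(1/p,1/q)}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Carleman estimates for the heat operator]
{A short proof of the Carleman estimates\\ for the heat operator in Lorentz spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Carleman estimates of Jeong, Lee, and Ryu, which
yield strong unique continuation for the heat operator with small potentials in
$L^\infty_tL^{d/2,\infty}_x$. The fundamental solution of the conjugated
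operator is written as an integral of the Hermite--Schr\"odinger propagator
against a scalar kernel of Cauchy type, and is estimated directly. No resolvent,
spectral projection, or Strichartz estimate is assumed. On the critical line
the proof allows every second Lorentz exponent $1<a<\infty$, instead of $a=2$
only.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns solutions of
\begin{equation}\label{ineq}
|(\partial_t+\Delta)u|\le |Vu|\quad\text{in }\R^d\times(0,T),\qquad d\ge3,
\end{equation}
which vanish to infinite order at the origin, in the sense that for some
$\delta>0$ and all $k\in\N$
\begin{equation}\label{vanish}
|u(x,t)|\le C_k(|x|+\sqrt t)^k e^{(1-\delta)|x|^2/8t}.
\end{equation}
Strong unique continuation is the assertion that such a solution is zero.
Bounded potentials were treated by Poon \cite{Po} and Chen \cite{Ch}.
Escauriaza \cite{Es} and Escauriaza and Vega \cite{EV} allowed potentials in
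mixed Lebesgue spaces, up to the critical space $L^\infty_tL^{d/2}_x$, and Koch
and Tataru \cite{KoT} extended the theory to variable coefficients. For the
Laplacian, the theorem of Jerison and Kenig \cite{JK} was extended to small
potentials in $L^{d/2,\infty}$ by Stein in the appendix to that paper. The
parabolic counterpart of Stein's result is due to Jeong, Lee, and Ryu
\cite{JLR}. It rests on a Carleman estimate in Lorentz spaces, and our purpose
is to give a simpler proof of that estimate.

\subsubsection*{Carleman estimate}
Let $\|\cdot\|_{p,a}$ be the norm of the Lorentz space $L^{p,a}(\R^d)$, and put
\[
\gamma=\gamma(p,q)=\frac d2\Big(\frac1p-\frac1q\Big),\qquad
\beta=2\alpha-\frac dq-\frac2s .
\]
The inequality in question is
\begin{equation}\label{carl}
\big\|t^{-\alpha}e^{-\frac{|x|^2}{8t}}g\big\|_{L^s(\R_+;L^{q,a})}
\le C\big\|t^{-\alpha+1-\gamma-(\frac1r-\frac1s)}e^{-\frac{|x|^2}{8t}}
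(\partial_t+\Delta)g\big\|_{L^r(\R_+;L^{p,a})}
\end{equation}
for $g\in C_c^\infty(\R^{d+1}\setminus\{(0,0)\})$. Following \cite{JLR}, write
$(x,y)'=(1-y,1-x)$ and
\[
\mathscr A=\Big(\frac{d+2}{2d},\frac12\Big),\qquad
\mathscr B=\Big(\frac{d^2+2d-4}{2d(d-1)},\frac{d-2}{2(d-1)}\Big).
\]
Let $\mathfrak T$ be the convex hull of $(\frac12,\frac12)$, $\mathscr A$,
$\mathscr B$, $\mathscr B'$, $\mathscr A'$, with the points $\mathscr B$ and
$\mathscr B'$ deleted. We also set $\N_0=\N\cup\{0\}$.

\begin{thm}\label{thm:carl}
Let $d\ge3$, $\ppq\in\mathfrak T$, and $\beta\in\R\setminus\N_0$. Let
$1\le r\le s\le\infty$ satisfy
\begin{equation}\label{rs}
\frac1r-\frac1s\le1-\gamma,\qquad
\Big(\frac1r,\frac1s\Big)\neq(1,\gamma),\ (1-\gamma,0).
\end{equation}
Then \eqref{carl} holds, with $C$ depending only on $d,p,q,r,s,a$, and
$\dist(\beta,\N_0)$, in each of the following cases:
\begin{enumerate}
\item[(i)] $\gamma<1$, $p\neq2$, $q\neq2$, and $1\le a\le\infty$;
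\item[(ii)] $\gamma=1$ and $1<a<\infty$.
\end{enumerate}
\end{thm}

With $a=2$ in (ii), this is \cite[Theorem 1.1]{JLR}. (Numbers refer to the arXiv
version.) The other values of $a$ in (ii) appear to be new.

The proof in \cite{JLR} follows the scheme of \cite{EV} and has two stages. The
first bounds three powers of the resolvent of the Hermite operator
$H=-\Delta+|x|^2$. It uses the endpoint Strichartz estimate, bounds for the
spectral projections, estimates of trigonometric sums, a multiplier theorem for
$H$, and the mapping properties of $H^{-1}$. The second stage passes to
\eqref{carl}. When $\gamma=1$ it uses operator-valued singular integrals and a
Littlewood--Paley inequality in mixed Lorentz norms, and it forces $a=2$.

We bypass the resolvent. Summing a geometric series expresses the fundamental
solution as an integral, over one period, of the Hermite--Schr\"odinger
propagator $U(\theta)$ against an explicit scalar function $\kappa_\theta(t)$;
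see \eqref{key}. The large parameter enters only through a unimodular factor,
which we discard. It then suffices to integrate $|\inp{U(\theta)f}{h}|$ over
dyadic sets, and for this Mehler's formula is enough. Case (i) follows from the
size of $\kappa_\theta$. In case (ii) we use in addition that $\kappa_\theta$
is essentially a conjugate Poisson kernel, so that all the cancellation in time
is carried by one Hilbert transform.

Several ingredients are borrowed. The change of variables, and the final use of
the Hardy--Littlewood--Sobolev inequality in case (i), come from \cite{Es,EV}.
The representation \eqref{proj} and the dyadic decomposition in $\theta$ are
used in \cite{JLR,JLR2}, and Lemma \ref{lem:sets} is an elementary variant of
the dyadic bounds in the proof of \cite[Proposition 2.1]{JLR}. Lemma
\ref{lem:crit} adapts the atomic decomposition argument of Keel and Tao
\cite{KT}. The comparison with Poisson kernels is the one familiar from Cotlar's
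inequality. None of the results of these papers is used.

\subsubsection*{Strong unique continuation}
The following consequence is stated in \cite[Theorem 1.2]{JLR} for $u$ in a
Sobolev class. For completeness we include its proof, which is the usual
Carleman argument. We do not discuss the local variant
\cite[Theorem 1.3]{JLR}, which is derived there from \eqref{carl} by reference
to \cite{EV}.

\begin{thm}\label{thm:sucp}
Let $d\ge3$, $0<T<\infty$, and $1\le\mathfrak r,\mathfrak s\le\infty$ with
$d/(2\mathfrak r)+1/\mathfrak s\le1$. Suppose that $u$ and
$(\partial_t+\Delta)u$ are locally integrable on $\R^d\times(0,T)$ and satisfy
\eqref{ineq} and \eqref{vanish}. If
$\|t^{1-\frac d{2\mathfrak r}-\frac1{\mathfrak s}}V\|_{L^{\mathfrak s}((0,T);L^{\mathfrak r,\infty})}$
is sufficiently small in terms of $d,\mathfrak r,\mathfrak s$, then $u=0$.
\end{thm}

\subsubsection*{Uniform resolvent estimate}
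The resolvent bound \cite[Theorem 1.4]{JLR} plays no part in our proof of
Theorem \ref{thm:carl}, but it follows quickly from the same two lemmas. For
other derivations of resolvent bounds from Schr\"odinger estimates, see
\cite{CK} and \cite[Proposition 5.1]{BM}.

\begin{thm}\label{thm:res}
Let $d\ge3$ and $\dist(z,2\N_0+d)\ge c_0>0$. Then $(H-z)^{-1}$ is bounded from
$L^p$ to $L^q$ if $\ppq\in\mathfrak T$, and from $L^{p,1}$ to $L^{q,\infty}$ if
$\ppq=\mathscr B$ or $\mathscr B'$. The bounds depend only on $d,p,q,c_0$.
\end{thm}

{\it Organization of the paper.} Section \ref{sec:prop} contains the two lemmas
on the propagator, and Section \ref{sec:carl} the proof of Theorem
\ref{thm:carl}. The other two theorems are proved in Section \ref{sec:appl}.

\section{Properties of the Hermite--Schr\"odinger propagator}\label{sec:prop}

The operator $N=(H-d)/2$ has spectrum $\N_0$. Let $\Pi_k$ be the orthogonal
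projection onto $\ker(N-k)$, so that $\Pi_k=0$ for $k<0$. The unitary group
$U(\theta)=e^{-i\theta N}$ is $2\pi$-periodic, and
\begin{equation}\label{proj}
\Pi_k=\frac1{2\pi}\int_{-\pi}^{\pi}e^{ik\theta}U(\theta)\,d\theta,\qquad k\in\Z.
\end{equation}
By Mehler's formula (see \cite{Th,ST}), for $|w|\le1$ and $w\ne\pm1$ the
operator $\sum_k w^k\Pi_k$ has the kernel
\[
\big(\pi(1-w^2)\big)^{-d/2}
\exp\Big(-\frac{(1+w^2)(|x|^2+|y|^2)-4w\,x\cdot y}{2(1-w^2)}\Big).
\]
We need only two consequences: $e^{-tN}$ has a positive kernel for $t>0$, and
$\|U(\theta)\|_{L^1\to L^\infty}\le|\sin\theta|^{-d/2}$. Together with
unitarity, the latter gives
\begin{equation}\label{disp}
|\inp{U(\theta)f}{h}|\le
\min\big\{\|f\|_2\|h\|_2,\ |\sin\theta|^{-d/2}\|f\|_1\|h\|_1\big\}.
\end{equation}

Let $\mathfrak Q$ be the closed quadrilateral with vertices
$(\frac12,\frac12)$, $\mathscr A$, $(1,0)$, $\mathscr A'$, that is,
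\[
\mathfrak Q=\Big\{(x,y):\ x\ge\tfrac12,\ \ y\le\tfrac12,\ \
\tfrac{d-2}{d}(1-x)\le y\le\tfrac{d}{d-2}(1-x)\Big\}.
\]
The line $\gamma=1$ crosses the two edges issuing from $(1,0)$ at $\mathscr B$
and $\mathscr B'$. Thus
$\mathfrak T=(\mathfrak Q\cap\{\gamma\le1\})\setminus\{\mathscr B,\mathscr B'\}$,
and the open segment $(\mathscr B,\mathscr B')$ lies in the interior of
$\mathfrak Q$. For $j\in\N_0$ and $f,h\in L^2(\R^d)$ set
\[
I_j=\{\theta\in[-\pi,\pi]:2^{-j-1}<|\sin\theta|\le2^{-j}\},\qquad
\Lambda_j(f,h)=\int_{I_j}|\inp{U(\theta)f}{h}|\,d\theta .
\]
Note that $|I_j|\lesssim2^{-j}$ and $\Lambda_j(f,h)=\Lambda_j(h,f)$.

\begin{lem}\label{lem:sets}
Let $\ppq\in\mathfrak Q$. If $|f|\le\one_{E_1}$ and $|h|\le\one_{E_2}$, where
$E_1,E_2$ have finite measure, then
\begin{equation}\label{sets}
\Lambda_j(f,h)\lesssim2^{j(\gamma-1)}|E_1|^{1/p}|E_2|^{1/q'}.
\end{equation}
\end{lem}

\begin{proof}
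The logarithm of the right side is affine in $\ppq$, so it is enough to check
the four vertices. At $(\frac12,\frac12)$ and $(1,0)$ the bound is immediate
from \eqref{disp}. By symmetry only $\mathscr A$ remains.

For measurable $I\subset[-\pi,\pi]$ we have
$\int_I|\inp{U(\theta)f}{h}|\,d\theta
=\inp{\int_I\omega(\theta)U(\theta)f\,d\theta}{h}$ for some $\omega$ with
$|\omega|=1$. Apply the Cauchy--Schwarz inequality and expand the square of the
norm. Since $U$ is a periodic unitary group, this gives
\begin{equation}\label{TT}
\begin{aligned}
\Big(\int_I|\inp{U(\theta)f}{h}|\,d\theta\Big)^2
&\le\|h\|_2^2\int_I\int_I|\inp{U(\theta-\theta')f}{f}|\,d\theta\,d\theta'\\
&\le|I|\,\|h\|_2^2\int_{-\pi}^{\pi}|\inp{U(\theta)f}{f}|\,d\theta .
\end{aligned}
\end{equation}
By \eqref{disp} and $d>2$, the last integral is at most a constant times
\[
\int_0^\infty\min\{|E_1|,\ \theta^{-d/2}|E_1|^2\}\,d\theta=C|E_1|^{1+2/d}.
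\]
Hence $\Lambda_j(f,h)\lesssim2^{-j/2}|E_1|^{1/2+1/d}|E_2|^{1/2}$, which is
\eqref{sets} at $\mathscr A$.
\end{proof}

When $\gamma=1$ the bounds \eqref{sets} cannot be summed in $j$. However,
$\Lambda_j$ essentially sees only the parts of $f$ and $h$ that live on sets of
measure about $2^{-dj/2}$. To express this, let $f^*$ be the decreasing
rearrangement of $f$ and, given $\varepsilon>0$, put
\[
[f]_{p,j}=\sum_{m\in\Z}2^{-\varepsilon|m+dj/2|}\,2^{m/p}f^*(2^m).
\]
The matrix $(2^{-\varepsilon|m+dj/2|})_{j,m}$ has bounded row and column sums.
So, by Schur's test,
\begin{equation}\label{schur}
\big\|([f]_{p,j})_j\big\|_{\ell^a}
\lesssim\big\|(2^{m/p}f^*(2^m))_m\big\|_{\ell^a}\sim\|f\|_{p,a},
\qquad1\le a\le\infty .
\end{equation}

\begin{lem}\label{lem:crit}
Let $\ppq\in(\mathscr B,\mathscr B')$. If $\varepsilon=\varepsilon(d,p)$ is
small enough, then
\[
\Lambda_j(f,h)\lesssim[f]_{p,j}\,[h]_{q',j},\qquad f,h\in L^2(\R^d),\quad j\in\N_0.
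\]
\end{lem}

\begin{proof}
The set $\{f^*(2^{m+1})<|f|\le f^*(2^m)\}$ has measure at most $2^{m+1}$.
Restricting $f$ to these disjoint sets, we write $f=\sum_mf^*(2^m)f_m$ in
$L^2$, where $|f_m|\le1$ and $|\{f_m\ne0\}|\le2^{m+1}$. Likewise
$h=\sum_lh^*(2^l)h_l$. Choose $\varepsilon$ so that the four points
$(1/p+\varepsilon_1,1/q-\varepsilon_2)$, with
$\varepsilon_1,\varepsilon_2\in\{\varepsilon,-\varepsilon\}$, belong to
$\mathfrak Q$. At such a point $\gamma-1=\frac d2(\varepsilon_1+\varepsilon_2)$,
and Lemma \ref{lem:sets} gives
\[
\Lambda_j(f_m,h_l)\lesssim
2^{m/p}\,2^{\varepsilon_1(m+dj/2)}\cdot2^{l/q'}\,2^{\varepsilon_2(l+dj/2)} .
\]
Take the most favourable signs, multiply by $f^*(2^m)h^*(2^l)$, and sum over
$m$ and $l$.
\end{proof}

\section{Proof of Theorem \ref{thm:carl}}\label{sec:carl}

Fix $\beta\notin\N_0$ and let $c=\min\{\dist(\beta,\N_0),1/2\}$. Implicit
constants may depend on $c$, but not otherwise on $\beta$. Mixed norms are now
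taken over $\R\times\R^d$, with the time variable outside. Define
\[
K_\beta(t)=\sum_{k>\beta}e^{-(k-\beta)t}\Pi_k\quad(t>0),\qquad
K_\beta(t)=-\sum_{k<\beta}e^{-(k-\beta)t}\Pi_k\quad(t<0),
\]
and
\[
S_\beta F(t)=\int_\R K_\beta(t-t')F(t')\,dt'.
\]
Since $\|K_\beta(t)\|_{L^2\to L^2}\le e^{-c|t|}$, the operator $S_\beta$ is
bounded on $L^2(\R^{d+1})$. It inverts $\partial_t+N-\beta$. Indeed, if $\Phi$
is a Hermite function with $N\Phi=k\Phi$, then $\inp{S_\beta F(t)}{\Phi}$ is
the unique tempered solution $\phi$ of
\begin{equation}\label{ode}
\phi'(t)+(k-\beta)\phi(t)=\inp{F(t)}{\Phi}.
\end{equation}

\begin{prop}\label{prop:S}
Under the assumptions of Theorem \ref{thm:carl},
\begin{equation}\label{goal}
\|S_\beta F\|_{L^sL^{q,a}}\lesssim\|F\|_{L^rL^{p,a}},\qquad F\in L^2(\R^{d+1}).
\end{equation}
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:carl}]
Put $t=e^{-2\sigma}$, $x=2e^{-\sigma}y$, and
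$\tilde g(y,\sigma)=e^{-|x|^2/8t}g(x,t)$. Since $|x|^2/8t=|y|^2/2$ and
$e^{|y|^2/2}Ne^{-|y|^2/2}=-\frac12\Delta_y+y\cdot\nabla_y$, the chain rule gives
\begin{equation}\label{conj}
(\partial_\sigma+N)\tilde g=-2t\,e^{-|x|^2/8t}(\partial_t+\Delta)g .
\end{equation}
Let $v=e^{\beta\sigma}\tilde g$ and
$F=(\partial_\sigma+N-\beta)v=e^{\beta\sigma}(\partial_\sigma+N)\tilde g$.
As $g$ has compact support and vanishes near the origin,
$1\lesssim_g e^\sigma\lesssim_g1+|y|$ on the support of $v$. Because of the
Gaussian factor, $v$ is therefore a Schwartz function, and $v=S_\beta F$ by
\eqref{ode}. Finally, $e^{\beta\sigma}=t^{-\beta/2}$, $dy=(4t)^{-d/2}dx$, and
$|d\sigma|=dt/2t$, while
\[
-\frac\beta2-\frac d{2q}-\frac1s=-\alpha,\qquad
1-\frac\beta2-\frac d{2p}-\frac1r=-\alpha+1-\gamma-\Big(\frac1r-\frac1s\Big).
\]
So $\|v\|_{L^sL^{q,a}}$ and $\|F\|_{L^rL^{p,a}}$ are fixed multiples of the two
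norms in \eqref{carl}.
\end{proof}

Besides the inequalities of Young and Hardy--Littlewood--Sobolev, the proof of
Proposition \ref{prop:S} uses three classical theorems. The last two are needed
only in case (ii).

\smallskip
\noindent{\bf(A)} {\it Marcinkiewicz interpolation} \cite[Section 5.3]{BL}. Let
$1<p_i,q_i<\infty$, $p_0\ne p_1$, and $q_0\ne q_1$. Suppose that a linear
operator $T$ satisfies $|\inp{Tf}{h}|\le B_i|E_1|^{1/p_i}|E_2|^{1/q_i'}$ for
$i=0,1$ whenever $|f|\le\one_{E_1}$, $|h|\le\one_{E_2}$. If
$\ppq=(1-\vartheta)(1/p_0,1/q_0)+\vartheta(1/p_1,1/q_1)$ with $0<\vartheta<1$,
then $\|Tf\|_{q,a}\lesssim B_0^{1-\vartheta}B_1^\vartheta\|f\|_{p,a}$ for
$1\le a\le\infty$.

\smallskip
\noindent{\bf(B)} {\it The Hilbert transform $\mathcal H$ in $t$ is bounded on
$L^r(\R;L^{p,a})$ for $1<p,a,r<\infty$.} This is the standard fact that
$L^{p,a}$ is a UMD space; see \cite[Chapters 4 and 5]{HNVW}.\footnote{It follows
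from the scalar theorem in this way. Fubini's theorem gives boundedness on
$L^pL^p$. Boundedness on $L^r(\R;X)$ does not depend on $r\in(1,\infty)$
\cite{BCP}, which gives $L^aL^p$. Real interpolation gives
$(L^aL^{p_0},L^aL^{p_1})_{\vartheta,a}=L^aL^{p,a}$, and \cite{BCP} applies
again.}

\smallskip
\noindent{\bf(C)} {\it The Fefferman--Stein inequality} \cite{FS}. For
$1<a,r<\infty$, the Hardy--Littlewood maximal operator $M$ on $\R$ satisfies
$\|(M\phi_j)_j\|_{L^r(\ell^a)}\lesssim\|(\phi_j)_j\|_{L^r(\ell^a)}$.

\begin{proof}[Proof of Proposition \ref{prop:S}]
If $\beta<0$, then $K_\beta(t)=\one_{t>0}\,e^{\beta t}e^{-tN}$ has a
nonnegative kernel. Hence $|S_\beta F|\le S_{-1/2}|F|$ for $\beta\le-1/2$, and
we may assume $\beta\ge-1/2$. Then $\beta=n-\mu$ with $n\in\N_0$ and
$c\le\mu\le1-c$.

Insert \eqref{proj} into the definition of $K_\beta(t)$, summing over $k\ge n$
if $t>0$ and over all integers $k<n$ if $t<0$. The two geometric series have
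the same closed form, and for all $t\ne0$ we obtain
\begin{equation}\label{key}
K_\beta(t)=\frac1{2\pi}\int_{-\pi}^{\pi}e^{in\theta}\kappa_\theta(t)\,U(\theta)\,d\theta,
\qquad
\kappa_\theta(t)=\frac{e^{-\mu t}}{1-e^{-(t-i\theta)}} .
\end{equation}
The function $(1-e^{-w})^{-1}-w^{-1}$ is bounded for $|\re w|\le1$,
$|\im w|\le\pi$, and $e^{-\mu t}=1+O(|t|)$ for $|t|\le1$. Therefore, uniformly
in $|\theta|\le\pi$,
\begin{equation}\label{kappa}
\kappa_\theta(t)=\frac1{t-i\theta}+O(1)\quad(|t|\le1),\qquad
\kappa_\theta(t)=O(e^{-c|t|})\quad(|t|\ge1).
\end{equation}

\smallskip
\noindent{\it Case} (i). By \eqref{kappa},
$|\kappa_\theta(t)|\lesssim e^{-c|t|/2}(|t|+2^{-j})^{-1}$ for $\theta\in I_j$.
So at any point of $\mathfrak Q$ with $0<\gamma<1$, and for $f,h$ as in Lemma
\ref{lem:sets},
\[
\frac{|\inp{K_\beta(t)f}{h}|}{|E_1|^{1/p}|E_2|^{1/q'}}
\lesssim e^{-c|t|/2}\sum_{j\ge0}\frac{2^{j(\gamma-1)}}{|t|+2^{-j}}
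\lesssim e^{-c|t|/2}|t|^{-\gamma}.
\]
Since $p\ne2$ and $q\neq2$, the given point $\ppq$ is the midpoint of a short
segment in $\mathfrak Q\cap\{0<\gamma<1\}$ which lies on the line through
$(1,0)$. This line is neither horizontal nor vertical, and $\gamma$ is affine,
so (A) yields
\[
\|K_\beta(t)f\|_{q,a}\lesssim e^{-c|t|/2}|t|^{-\gamma}\|f\|_{p,a},
\qquad1\le a\le\infty .
\]
If $1/r-1/s<1-\gamma$, then \eqref{goal} follows from Young's inequality. If
$1/r-1/s=1-\gamma$, then $1<r<s<\infty$ by \eqref{rs}, and \eqref{goal} follows
from the Hardy--Littlewood--Sobolev inequality.

\smallskip
\noindent{\it Case} (ii). Here $\ppq\in(\mathscr B,\mathscr B')$, and
\eqref{rs} means that $1<r=s<\infty$. Let
\[
P_\lambda(t)=\frac1\pi\frac{\lambda}{t^2+\lambda^2},\qquad
Q_\lambda(t)=\frac1\pi\frac{t}{t^2+\lambda^2}
\]
be the Poisson and conjugate Poisson kernels. Then
\begin{equation}\label{split}
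\kappa_\theta=\pi(Q_{|\theta|}-Q_1)+\rho_\theta,\qquad
|\rho_\theta|\lesssim P_{|\theta|}+P_1 .
\end{equation}
For $|t|\le1$ this follows from \eqref{kappa}, because
$(t-i\theta)^{-1}=\pi Q_{|\theta|}(t)\pm i\pi P_{|\theta|}(t)$. For $|t|\ge1$,
both $\kappa_\theta$ and $Q_{|\theta|}-Q_1$ are $O(t^{-2})$.

Put $F_0=F$ and $F_1=\mathcal HF$, both of which are in $L^2(\R^{d+1})$. Since
$Q_\lambda*F=P_\lambda*\mathcal HF$, where $*$ is convolution in $t$,
\eqref{key} and \eqref{split} give
\[
S_\beta F=\frac1{2\pi}\int_{-\pi}^{\pi}e^{in\theta}U(\theta)
\big(\rho_\theta*F_0+\pi(P_{|\theta|}-P_1)*F_1\big)\,d\theta .
\]
(Fubini's theorem applies, as $\kappa_\theta(t)$ is integrable on
$[-\pi,\pi]\times\R$.) We can now take absolute values. If $\theta\in I_j$,
then $|\theta|\sim2^{-j}$ or $|\theta|\sim1$, so
$P_{|\theta|}\lesssim P_{2^{-j}}+P_1$. Let $G$ be bounded and compactly
supported, and write $\phi_{\nu,j}(t)=[F_\nu(t)]_{p,j}$. By Lemma
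\ref{lem:crit} and the inequality $P_\lambda*\phi\le M\phi$,
\begin{align*}
|\inp{S_\beta F(t)}{G(t)}|
&\lesssim\sum_{\nu=0,1}\sum_{j\ge0}\int_\R(P_{2^{-j}}+P_1)(t-t')\,
\Lambda_j\big(F_\nu(t'),G(t)\big)\,dt'\\
&\lesssim\sum_{\nu=0,1}\sum_{j\ge0}M\phi_{\nu,j}(t)\,[G(t)]_{q',j}.
\end{align*}
Integrate in $t$ and use H\"older's inequality in $j$ and $t$. Then (C) and
\eqref{schur} give
\[
\int_\R|\inp{S_\beta F(t)}{G(t)}|\,dt
\lesssim\big(\|F\|_{L^rL^{p,a}}+\|\mathcal HF\|_{L^rL^{p,a}}\big)
\|G\|_{L^{r'}L^{q',a'}} .
\]
By (B) and duality, this proves \eqref{goal}.
\end{proof}

\section{Proofs of Theorems \ref{thm:sucp} and \ref{thm:res}}\label{sec:appl}

\begin{proof}[Proof of Theorem \ref{thm:sucp}]
Take $1/p=1/2+1/(2\mathfrak r)$, $1/r=1/2+1/(2\mathfrak s)$, $q=p'$, $s=r'$,
and $a=2$. Then \eqref{goal} holds uniformly for $\beta\in\N+\frac12$. This is
Proposition \ref{prop:S} if $\mathfrak r<\infty$, and it follows from
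$\|K_\beta(t)\|_{L^2\to L^2}\le e^{-|t|/2}$ if $\mathfrak r=\infty$. We extend
$S_\beta$ to $L^rL^{p,2}$ by continuity.

Define $\tilde u$ as in Section \ref{sec:carl} for
$\sigma>\sigma_0=-\frac12\log T$. By \eqref{conj},
$|(\partial_\sigma+N)\tilde u|\le W|\tilde u|$ with $W(y,\sigma)=2t|V(x,t)|$,
and $\|W\|_{L^{\mathfrak s}L^{\mathfrak r,\infty}}$ is a fixed multiple of the
norm assumed to be small. By \eqref{vanish},
$|\tilde u|\le C_k'e^{-k\sigma}e^{-\delta|y|^2/4}$ for every $k$. Fix
$\sigma_1>\sigma_0$ and a smooth function $\chi(\sigma)$ which is supported in
$(\sigma_0,\infty)$ and equals $1$ for $\sigma\ge\sigma_1$. Put
$v=\chi e^{\beta\sigma}\tilde u$ and $F=(\partial_\sigma+N-\beta)v$. Then
$v\in L^sL^{q,2}$ and $|F|\le W|v|+e^{\beta\sigma_1}|\chi'\tilde u|$. By
H\"older's inequality in Lorentz spaces, $F\in L^rL^{p,2}$. The Hermite
coefficients of $v$ and of $S_\beta F$ are tempered solutions of \eqref{ode},
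so $v=S_\beta F$. Consequently
\[
\|v\|_{L^sL^{q,2}}\le
C\|W\|_{L^{\mathfrak s}L^{\mathfrak r,\infty}}\|v\|_{L^sL^{q,2}}
+Ce^{\beta\sigma_1}\|\chi'\tilde u\|_{L^rL^{p,2}} .
\]
Absorbing the first term on the right, we see that
$\|e^{\beta(\sigma-\sigma_1)}\chi\tilde u\|_{L^sL^{q,2}}$ stays bounded as
$\beta\to\infty$. Hence $\tilde u=0$ for $\sigma>\sigma_1$, and
$\sigma_1>\sigma_0$ was arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:res}]
Write $z=2\zeta+d$, so that $H-z=2(N-\zeta)$. If $\re\zeta<-1/2$, the formula
$(N-\zeta)^{-1}=\int_0^\infty e^{t\zeta}e^{-tN}dt$ gives
$|(N-\zeta)^{-1}f|\le(N+\frac12)^{-1}|f|$. So we may assume $\re\zeta\ge-1/2$,
and then $\dist(\zeta,\Z)\gtrsim1$. Checking on each eigenspace, we have
\[
(N-\zeta)^{-1}=\int_0^{2\pi}\frac{ie^{i\theta\zeta}}{1-e^{2\pi i\zeta}}\,U(\theta)\,d\theta .
\]
The scalar factor is bounded uniformly in $\theta$ and $\zeta$. Thus
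$|\inp{(N-\zeta)^{-1}f}{h}|\lesssim\Lambda(f,h)$, where
$\Lambda=\sum_j\Lambda_j$.

We claim that $\Lambda(f,h)\lesssim\|f\|_p\|h\|_{q'}$ on
$(\mathscr B,\mathscr B')$ and at $\mathscr A$, $\mathscr A'$,
$(\frac12,\frac12)$. On the segment, Lemma \ref{lem:crit} and \eqref{schur}
give $\Lambda(f,h)\lesssim\|f\|_{p,2}\|h\|_{q',2}$, which suffices since
$p,q'<2$. In particular $\Lambda(f,f)\lesssim\|f\|_{2d/(d+2)}^2$. So \eqref{TT}
gives the claim at $\mathscr A$, and by symmetry at $\mathscr A'$. At
$(\frac12,\frac12)$ it is trivial.

Now let $\ppq=\mathscr B$ or $\mathscr B'$. Apply Lemma \ref{lem:sets} at the
two points of the same edge of $\mathfrak Q$ where $\gamma=1\pm\eta$, with
$\eta>0$ small. This gives
\[
\Lambda_j(f,h)\lesssim|E_1|^{1/p}|E_2|^{1/q'}\min\{2^jR,(2^jR)^{-1}\}^{\eta}
\]
for some $R>0$ depending on $|E_1|$ and $|E_2|$ but not on $j$. Summing in $j$,
we obtain the restricted weak type bound. The open edges
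$(\mathscr A,\mathscr B)$ and $(\mathscr A',\mathscr B')$ now follow from (A)
with $a=p$, and the rest of $\mathfrak T$ from the Riesz--Thorin theorem.
\end{proof}

\end{document}
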